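\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title[Superconcentration and roughening in every codimension]{Superconcentration and roughening of two-dimensional surfaces in every codimension}
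\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-dimensional surfaces that span a loop in $\Z^d$ with i.i.d.\ bounded plaquette weights. This covers the random Plateau problem and, at positive temperature, Wilson loops in Potts lattice gauge theory with strong random couplings. In every codimension and for arbitrarily weak disorder, we prove that the free energy is superconcentrated if and only if the perimeter of the loop is negligible compared with its area. The same condition is equivalent to chaos of the surface. In particular, quenched disorder roughens the confining string of the four-dimensional theory at arbitrarily strong coupling. The proof combines density estimates for the surface, local translations of the environment and an orthogonality argument over scales.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Model and main results}
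Percolation and first passage percolation for surfaces go back to Aizenman, Chayes, Chayes, Fr\"ohlich and Russo \cite{ACCFR} and to Kesten \cite{Kes}. Fix $d\ge3$ and $q\ge2$. A \emph{plaquette} is a unit square of $\Z^d$. We work with finitely supported cubical chains with coefficients in $\Z_q$. In expressions such as $p\in S$ or $|S|$, a chain is identified with its support. For a $1$-cycle $T$, let $\Area(T):=\min\{|S|:\partial S=T\}$. Throughout, $\Gamma$ is a nonzero $1$-cycle, and
\[
A:=\Area(\Gamma),\qquad N:=A/|\Gamma|.
\]
For the boundary of an $n\times n$ square, $A=n^2$ and $N=n/4$.

Let the plaquettes carry i.i.d.\ weights $(\omega_p)$ whose law $\nu$ is supported in an interval $[1,b]$ and is not a point mass. Write $\omega(S):=\sum_{p\in S}\omega_p$. The \emph{random Plateau problem} concerns
\[
F_\infty:=\min\{\omega(S):\partial S=\Gamma\}.
\]
Its positive temperature version is \emph{Potts lattice gauge theory}. Given $\beta>0$, define couplings $J_p>0$ by
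\[
\frac{e^{J_p}-1}{e^{J_p}+q-1}=e^{-\beta\omega_p}.
\]
In a finite box, give an assignment $\sigma$ of elements of $\Z_q$ to the oriented edges a probability proportional to $\exp(\sum_pJ_p\I(\sigma(\partial p)=0))$. Let $W$ be the infinite volume limit of the expectation of the Wilson loop $\exp(2\pi i\sigma(\Gamma)/q)$, and put
\[
F_\beta:=-\beta^{-1}\log W.
\]
Large $\beta$ is the strong coupling regime, and $F_\beta\to F_\infty$ as $\beta\to\infty$.

For large $\beta$, the Efron--Stein inequality gives $\Var F_\beta=O(A)$. Following Chatterjee \cite{Cha14}, we speak of \emph{superconcentration} when the variance is $o(A)$. For paths, this was proved by Benjamini, Kalai and Schramm \cite{BKS} by averaging over the endpoints. Dembin and Garban \cite{DG} observed that this averaging fails for surfaces. They proved superconcentration for cutsets with free boundary in a tall cylinder, and raised the question of surfaces anchored at a curve. The answer depends on whether the lattice pins the surface. Bassan, Gilboa and Peled \cite{BGP} proved pinning at weak disorder for hypersurfaces of dimension at least three. Two-dimensional interfaces are predicted to be rough at any disorder strength \cite{HH,Fis}, and Bovier and K\"ulske \cite{BK} proved a form of this for solid-on-solid height functions. In higher codimension, real-valued surfaces with harmonic energy were studied in \cite{DEHP}, but these feel no lattice pinning.

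For lattice surfaces of codimension at least two, we know of no improvement on the Efron--Stein bound. Here the surface is neither a graph nor a cutset, and two surfaces have no maximum or minimum. This is the situation of four-dimensional gauge theory. Without disorder, its flux sheet is flat at strong coupling and is predicted to roughen only at a finite coupling \cite{HHH}; see \cite{Dob,Bor} for rigorous results on rigidity.

Our first result characterizes superconcentration in all codimensions.

\begin{theorem}\label{thm:var}
There exist $\beta_0=\beta_0(d,q)$ and constants $c,C,N_0>0$ depending only on $d,q,\nu$ such that, for all $\beta\in[\beta_0,\infty]$ and all $\Gamma$, we have $\Var F_\beta\ge c|\Gamma|$ and
\[
\Var F_\beta\le\frac{CA}{\log\log\log N}\qquad\text{if }N\ge N_0.
\]
Consequently, along any sequence of cycles,
\[
\Var F_\beta=o(A)\iff|\Gamma|=o(A).
\]
\end{theorem}

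As $\beta_0$ does not depend on $\nu$, the theorem covers all non-degenerate i.i.d.\ couplings $J_p$ in a compact subset of $(0,J_0]$, for some $J_0=J_0(d,q)>0$.

The location of the surface is described by the \emph{flux} $\varphi_p$. For $\beta<\infty$, let $\varphi_p:=\partial F_\beta/\partial\omega_p$. Up to a positive factor depending on $J_p$, this is the excess of the plaquette observable $\I(\sigma(\partial p)=0)$ created by the loop. For $\beta=\infty$ and atomless $\nu$, the support $S_*$ of a minimizer is almost surely unique, and we let $\varphi_p:=\I(p\in S_*)$. In both cases we will see that
\begin{equation}\label{eq:totalflux}
\varphi_p\ge0,\qquad A/2\le\sum_p\varphi_p\le CA.
\end{equation}
Let $\omega^t$ be obtained from $\omega$ by resampling each weight independently with probability $t$, and define the overlap
\[
\cO(t):=\sum_p\E[\varphi_p(\omega)\varphi_p(\omega^t)].
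\]
For $\beta=\infty$, this is the expected number of plaquettes common to the two minimal surfaces.

\begin{theorem}\label{thm:chaos}
Fix $\beta\in[\beta_0,\infty]$ and $t\in(0,1]$. If $\beta=\infty$, assume that $\nu$ has no atoms. Along any sequence of cycles,
\[
\cO(t)=o(A)\iff|\Gamma|=o(A).
\]
\end{theorem}

\begin{corollary}[Roughening]\label{cor:rough}
In the setting of Theorem \ref{thm:chaos}, let $\Gamma$ be the boundary of an $n\times n$ square, and let $\Sigma_R$ be the set of plaquettes within distance $R$ of that square. For every fixed $R$,
\[
\E\sum_{p\in\Sigma_R}\varphi_p=o(n^2).
\]
If $\beta<\infty$, this remains true with $R=(\log\log n)^{1/(13d)}$.
\end{corollary}

\begin{remark}
We do not expect the rates to be optimal. The delocalization concerns all but a vanishing fraction of the flux; we do not prove that $\E\varphi_p\to0$ at a prescribed plaquette.
\end{remark}

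\subsection{Sketch of the proofs}
Write $F=F_\beta$. Represent the weights as $\omega_p=G(U_p)$, where $G$ is the quantile function of $\nu$ and the $U_p$ are independent and uniform on $(0,1)$. Let $\chi(u):=\operatorname{sign}(u-1/2)$, and define the \emph{influence} of $p$ by
\[
I_p:=\E[F\chi(U_p)].
\]
The influences are nonnegative, and their sum is $O(A)$.

\medskip
\noindent\textbf{Step 1: Most influences are small.} The main work is the following estimate, which is uniform in $\beta$.

\begin{theorem}\label{thm:inf}
For $\beta\in[\beta_0,\infty)$ and $N\ge N_0$,
\[
\sum_pI_p^2\le CA(\log\log N)^{-1/12}.
\]
\end{theorem}

We first show that the surface has expected area $O(r^2)$ in every box of radius $r$ far from $\Gamma$, whatever the weights. This is a lattice and positive temperature analogue of the Ahlfors regularity theorem of David and Semmes \cite{DS}. It follows that the environment in the box can be translated by one step at a cost $O(r)$.

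Now tilt the law of the influential plaquettes in the box by $K/r$. If the response is linear, the mean of $F$ changes by an amount of order $Kr$. By the translation estimate, tilting a translate of these plaquettes has the same effect up to $O(r)$. For large $K$, the influences must therefore be almost translation invariant. As their total in the box is $O(r^2)$ and $d\ge3$, they are small. Linearity of the response holds at most scales, because the likelihood ratios at different scales are almost orthogonal.

The comparison of a boundary cost with a bulk response in dimension two is the idea of Aizenman and Wehr \cite{AW}. Doubly logarithmic quantitative forms of it appear in \cite{Cha18,DHP}, and \cite{Cha18} also selects a good scale by orthogonality. In those works the ambient lattice is planar. Here the two-dimensional object is the random surface itself.

\medskip
\noindent\textbf{Step 2: Variance inequalities.} We then relate the influences, the variance and the overlap.

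\begin{proposition}\label{prop:var}
\begin{itemize}
\item[(i)] For $\beta\in[\beta_0,\infty)$ and $\Lambda\ge2$,
\[
c|\Gamma|\le\Var F\le\frac{CA}{\log\Lambda}+C\Lambda^2\Big(A\sum_pI_p^2\Big)^{1/2}.
\]
\item[(ii)] In the setting of Theorem \ref{thm:chaos}, for every $\delta\in(0,1)$ there is $C_{\beta,\delta}$ such that
\[
c|\Gamma|\le\cO(t)\le\frac{C_{\beta,\delta}}{t}\Var F+\frac{CA}{\log(1/\delta)}.
\]
\end{itemize}
\end{proposition}

Part (i) uses Talagrand's inequality \cite{Tal}, as in \cite{BKS}, with the binary encoding and lattice animal bound of Damron, Hanson and Sosoe \cite{DHS}. Part (ii) uses the dynamical covariance formula of Chatterjee \cite{Cha14}, in the form for general weights due to Ahlberg, Deijfen and Sfragara \cite{ADS}; see Nguyen \cite{Ngu} for two-valued weights.

\subsection{Proof of the main results via Theorem \ref{thm:inf} and Proposition \ref{prop:var}}
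\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $\eta=(\log\log N)^{-1/12}$. For $\beta<\infty$, Proposition \ref{prop:var}(i) with $\Lambda=\eta^{-1/8}$ and Theorem \ref{thm:inf} give
\[
c|\Gamma|\le\Var F\le\frac{CA}{\log(1/\eta)}+CA\eta^{1/4},
\]
where the upper bound requires $N\ge N_0$. The constants do not depend on $\beta$, and $F_\beta\to F_\infty$ uniformly in $\omega$ (see Section \ref{sec:rep}). So the bounds also hold for $\beta=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
If $\cO(t)=o(A)$, the lower bound in Proposition \ref{prop:var}(ii) gives $|\Gamma|=o(A)$. Conversely, if $|\Gamma|=o(A)$, then Theorem \ref{thm:var} and the upper bound give $\limsup\cO(t)/A\le C/\log(1/\delta)$ for every $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rough}]
For $1\le R\le n$ we have $|\Sigma_R|\le Cn^2R^{d-2}$. By the Cauchy--Schwarz inequality,
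\[
\E\sum_{p\in\Sigma_R}\varphi_p\le\Big(Cn^2R^{d-2}\sum_p(\E\varphi_p)^2\Big)^{1/2}.
\]
The last sum is $\cO(1)$, the overlap at $t=1$, which is $o(n^2)$ by Theorem \ref{thm:chaos}. For $\beta<\infty$, it is at most $C_\beta n^2(\log\log n)^{-1/12}$ by \eqref{eq:fluxinf} below and Theorem \ref{thm:inf}.
\end{proof}

\subsection{Structure of the paper and some notation}
Section \ref{sec:ing} collects the ingredients. Sections \ref{sec:inf} and \ref{sec:var} carry out Steps 1 and 2. The Appendix proves the filling estimates.
\begin{itemize}
\item \emph{Distances.} Distances are measured in the $\ell^\infty$ norm, between centres of cells. For $x\in\Z^d$, let $B_s(x)$ be the set of plaquettes at distance at most $s$ from $x$.
\item \emph{Adjacency.} Two plaquettes are adjacent if they share an edge. Adjacent plaquettes are at distance at most $1$, and each plaquette has fewer than $8d$ neighbours. Components refer to this adjacency. We write $P\sim P'$ if the sets $P,P'$ intersect or contain adjacent plaquettes.
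\item \emph{Pruning.} Let $\cS$ be the set of chains $S$ with $\partial S=\Gamma$ all of whose components contain an edge of $\Gamma$. If $\partial S=\Gamma$, then every component of $S$ containing no edge of $\Gamma$ is a cycle. Discarding these components gives a chain $S^\circ\in\cS$.
\item \emph{Constants.} The constants $c,C>0$ depend only on $d,q,\nu$, and may change from line to line. We increase $\beta_0$ finitely many times, in a way that depends only on $d,q$. Unless stated otherwise, $\beta\in[\beta_0,\infty)$.
\end{itemize}

\section{Ingredients for the proof of the main results}\label{sec:ing}
\subsection{Estimates for lattice animals}
\begin{lemma}\label{lem:count}
There is $\kappa=\kappa(d,q)\ge2$ such that, for every set $Z$ of $z$ plaquettes, there are at most $\kappa^{j+z}$ chains of $j$ plaquettes all of whose components $X$ satisfy $X\sim Z$. In particular, $\#\{S\in\cS:|S|=j\}\le\kappa^{j+|\Gamma|}$.
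\end{lemma}
\begin{proof}
Add to the adjacency graph a path of $z$ new vertices. Join the $i$th of them to the $i$th plaquette of $Z$ and to its neighbours. The new graph has degree bounded in terms of $d$, and the chain together with the path is a connected set of size $j+z$ containing a fixed vertex. The number of such sets is at most exponential in $j+z$, and there are at most $q^j$ choices of coefficients. For the last claim, let $Z$ consist of one plaquette through each edge of $\Gamma$.
\end{proof}

For a finite nonempty set $P$ of plaquettes, put $\Psi(P):=\sum_pe^{-\dist(p,P)}\log(1/U_p)$.

\begin{lemma}\label{lem:greedy}
We have $\E\sup_{S\in\cS}(\Psi(S)-C|S|)\le C|\Gamma|$.
\end{lemma}
\begin{proof}
Fix $S$ and let $a_p=e^{-\dist(p,S)}\le1$. Then
\[
\E e^{\Psi(S)/2}=\prod_p(1-a_p/2)^{-1}\le e^{\sum_pa_p}\le e^{C'|S|}.
\]
For large $C$, Lemma \ref{lem:count} gives $\E\sum_{S\in\cS}e^{(\Psi(S)-C|S|)/2}\le\kappa^{|\Gamma|}$. We conclude by Jensen's inequality.
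\end{proof}

\subsection{The surface representation}\label{sec:rep}
Let $\zeta_p=e^{-\beta\omega_p}$. In a finite box, expanding each plaquette factor in characters of $\Z_q$ shows that the Wilson loop expectation equals $\Xi_\Gamma/\Xi_0$, where
\[
\Xi_T=\sum_{S:\,\partial S=T}\ \prod_{p\in S}\zeta_p.
\]
Thus $\Xi_0$ is the partition function of a hard-core gas whose polymers are the nonzero $2$-cycles with connected support. We use the standard convergence theorem for its cluster expansion (\cite{KP}, \cite[Chapter 5]{FV}). It expresses $\log\Xi_0$ as a sum over clusters of polymers, and likewise for the gas restricted to any subfamily of polymers. The weight of a cluster with $n$ plaquettes, counted with multiplicity, is a monomial of degree $n$ in their activities $\zeta_p$. For $\beta\ge\beta_0$, the sum of $e^{2n}|\text{weight}|$ over all clusters containing a given plaquette is at most $1/(32d)$, even when every $\zeta_p$ is replaced by $e^{-\beta}$.

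For a finite connected set $X$, let $\Phi_X$ be the total weight of the clusters with union $X$. It depends only on $\omega|_X$ and is covariant under translations. Writing $\partial_p=\partial/\partial\omega_p$, we have
\begin{equation}\label{eq:KP}
\sum_{X\ni p}e^{|X|}\|\Phi_X\|\le\frac1{32d},\qquad\text{where }\|\Phi_X\|:=\sup_\omega|\Phi_X|+\frac1\beta\sum_{p'\in X}\sup_\omega|\partial_{p'}\Phi_X|.
\end{equation}
A chain with boundary $\Gamma$ is the sum of its pruning and of polymers that neither meet nor are adjacent to the pruning. Summing over these polymers and letting the box grow, we obtain by dominated convergence
\begin{equation}\label{eq:rep}
W=\sum_{S\in\cS}e^{-\beta H_\omega(S)},\qquad H_\omega(P):=\omega(P)+\frac1\beta\sum_{X\sim P}\Phi_X(\omega).
\end{equation}
The energy $H_\omega$ is defined for every finite set $P$ of plaquettes. If $X\ni p$ and $X\sim P$, then $|X|\ge\dist(p,P)$. Hence \eqref{eq:KP} gives
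\begin{gather}
\tfrac12\le H_\omega(P\cup\{p\})-H_\omega(P)\le2b\qquad(p\notin P),\label{eq:incr}\\
|\partial_pH_\omega(P)-\I(p\in P)|\le\frac{e^{-\dist(p,P)}}{32d},\qquad\sum_p|\partial_pH_\omega(P)-\I(p\in P)|\le\frac{|P|}4.\label{eq:deriv}
\end{gather}

Let $\la\cdot\ra$ denote the expectation for the measure on $\cS$ proportional to $e^{-\beta H_\omega(S)}$. By \eqref{eq:incr}, $W\ge e^{-2b\beta A}$. Since $|\Gamma|\le4A$, Lemma \ref{lem:count} gives
\[
\la\I(|S|=j)\ra\le\kappa^{j+4A}e^{-\beta j/2+2b\beta A}\le e^{-\beta(j-(8b+4)A)/4}.
\]
Therefore, for every $\omega$,
\begin{equation}\label{eq:area}
\la|S|\ra\le CA.
\end{equation}
A minimizer for $F_\infty$ belongs to $\cS$ and has at most $bA$ plaquettes. Also, $|H_\omega(S)-\omega(S)|\le|S|/(4\beta)$. Hence
\[
e^{-\beta F_\infty-bA/4}\le W\le e^{-(\beta-\beta_0)F_\infty}\sum_{S\in\cS}e^{-(\beta_0-1/4)|S|},
\]
so $F_\beta\to F_\infty$ uniformly in $\omega$.

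Ginibre's inequality \cite{Gin} states that, in a system of $\Z_q$ spins with Gibbs weight the exponential of a nonnegative combination of real parts of characters, any two real parts of characters have nonnegative covariance. It shows that $W$ increases with each $J_p$. So $F$ is nondecreasing in each $\omega_p$, that is, $\varphi_p\ge0$. As $\varphi_p=\la\partial_pH_\omega(S)\ra$, the bounds \eqref{eq:deriv} and \eqref{eq:area} yield \eqref{eq:totalflux}.

For an edge $f\in\Gamma$, let $\mathcal P_f$ be the set of the $2(d-1)$ plaquettes containing $f$. Every $S\in\cS$ meets $\mathcal P_f$, so \eqref{eq:deriv} also gives
\begin{equation}\label{eq:edge}
\sum_{p\in\mathcal P_f}\varphi_p\ge\frac12.
\end{equation}
Both \eqref{eq:totalflux} and \eqref{eq:edge} are immediate for $\beta=\infty$.

Finally, write $\omega^{p\leftarrow y}$ for $\omega$ with $\omega_p$ replaced by $y$. In a finite box, the Wilson loop expectation has the form $(a_0+a_1\zeta_p)/(c_0+c_1\zeta_p)$, with nonnegative coefficients not depending on $\zeta_p$. The corresponding flux is
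\[
\frac{(a_1c_0-a_0c_1)\zeta_p}{(a_0+a_1\zeta_p)(c_0+c_1\zeta_p)}.
\]
Unless it vanishes identically, its logarithm is a $1$-Lipschitz function of $\log\zeta_p$. The finite volume fluxes converge to $\varphi_p$ by the cluster expansion. Thus
\begin{equation}\label{eq:harnack}
\varphi_p(\omega^{p\leftarrow y})\ge e^{-\beta b}\varphi_p(\omega)\qquad\text{for all }y\in[1,b].
\end{equation}

\subsection{The influence of one plaquette}
For $u\in(0,1)$, define
\[
g_p(u):=F(\omega^{p\leftarrow G(u)}),\qquad R_p(u):=F(\omega^{p\leftarrow b})-g_p(u),\qquad D_p:=\int_0^1g_p\chi\,du.
\]
These do not depend on $U_p$, and $I_p=\E D_p$. As $g_p$ is nondecreasing, $g_p(1/2)$ is a median of it. Hence
\begin{equation}\label{eq:D}
D_p=\int_0^1|g_p(u)-g_p(1/2)|\,du\le\int_0^1R_p(u)\,du.
\end{equation}
By \eqref{eq:rep} and Jensen's inequality, $F(\omega')-F(\omega)\le\la H_{\omega'}(S)-H_\omega(S)\ra$. Together with \eqref{eq:deriv}, this gives
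\begin{equation}\label{eq:R}
0\le R_p(U_p)\le2b\la e^{-\dist(p,S)}\ra.
\end{equation}
In particular $D_p\le2b$, and by \eqref{eq:area},
\begin{equation}\label{eq:I}
0\le I_p\le2b\,\E\la e^{-\dist(p,S)}\ra,\qquad\sum_pI_p\le CA.
\end{equation}
By \eqref{eq:harnack} and \eqref{eq:D}, $D_p\ge e^{-\beta b}\varphi_p\int_0^1|G(u)-G(1/2)|\,du$. Therefore
\begin{equation}\label{eq:fluxinf}
\E\varphi_p\le Ce^{\beta b}I_p.
\end{equation}

\subsection{Fillings of cycles}
The next lemma is a lattice version of the Federer--Fleming deformation \cite{FF}. It is proved in the Appendix.

\begin{lemma}\label{lem:fill}
Let $T$ be a $1$-cycle.
\begin{itemize}
\item[(i)] $\Area(T)\le d|T|^2$.
\item[(ii)] If $T$ lies in $x+[-s,s]^d$ and $1\le L\le s$ are integers, then $\Area(T)\le dL|T|+C(s/L)^{d-2}s^2$.
\item[(iii)] Let $v$ be a unit lattice vector and let $\tau_v$ denote translation by $v$. Then $T-\tau_vT$ is the boundary of a chain of at most $|T|$ plaquettes, each containing an edge of $T$.
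\end{itemize}
\end{lemma}

\section{The bound on the influences}\label{sec:inf}
Fix $x\in\Z^d$ and write $B_s=B_s(x)$. For $S\in\cS$ and an integer $s\ge1$, let
\[
m(s):=|S\cap B_s|,\qquad\ell(s):=m(s+1)-m(s),\qquad T_s:=\partial(S|_{B_s}).
\]
Suppose that $\dist(x,\Gamma)\ge s+2$. Then $\partial S$ vanishes on the edges of $T_s$, so each of them lies in a plaquette of $S\cap(B_{s+1}\setminus B_s)$. Hence $|T_s|\le4\ell(s)$.

\subsection{Density estimates}
We begin with a Peierls bound, which says that the surface is unlikely to be much larger than a minimal filling.

\begin{lemma}\label{lem:peierls}
If $\dist(x,\Gamma)\ge s+2$, then for every $\omega$ and every integer $m\ge1$,
\[
\big\la\I\big(m(s)=m,\ m\ge8b\Area(T_s),\ m\ge\ell(s)\log(s+1)\big)\big\ra\le e^{-m}.
\]
\end{lemma}
\begin{proof}
Let $S$ belong to this event, and put $S_{\rm in}=S|_{B_s}$ and $Z=S\cap(B_{s+1}\setminus B_s)$. We have $|Z|\le m/\log(s+1)\le2m$. So the number of possible sets $Z$ is at most
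\[
(|B_{s+1}|+1)^{m/\log(s+1)}\le C_d^m,
\]
where $C_d$ depends only on $d$. Since $S\in\cS$, each component of $S_{\rm in}$ is adjacent to $Z$. By Lemma \ref{lem:count}, there are at most $C_d^m\kappa^{3m}$ possible chains $S_{\rm in}$.

Choose a minimal filling $M$ of $T_s$ by a fixed rule, so that $|M|\le m/(8b)$. Let $S'=S-S_{\rm in}+M$ and $S''=(S')^\circ$, and let $k=|S'|-|S''|$. By \eqref{eq:incr},
\[
H_\omega(S'')\le H_\omega(S)-\frac m2+2b|M|-\frac k2\le H_\omega(S)-\frac m4-\frac k2.
\]
Every discarded component $X$ satisfies $X\sim S_{\rm in}\cup M$. Otherwise it would be a component of $S$, and would contain an edge of $\Gamma$. Given $S_{\rm in}$ and $k$, there are thus at most $\kappa^{k+2m}$ possibilities for $S'-S''$. The chains $S_{\rm in}$, $S'-S''$ and $S''$ determine $S$. Summing over them, the probability of the event is at most
\[
\sum_{k\ge0}C_d^m\kappa^{5m+k}e^{-\beta m/4-\beta k/2}\le e^{-m}.\qedhere
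\]
\end{proof}

\begin{proposition}\label{prop:density}
The following hold for every $\omega$ and every integer $r\ge1$.
\begin{itemize}
\item[(i)] If $\dist(x,\Gamma)\ge3r^2$, then $\la m(r)\ra\le Cr^2$.
\item[(ii)] If $r\ge C$ and $\dist(x,\Gamma)\ge4r+2$, then $\la\I(m(r)>0)\ra\le Cr^{-2}\la m(4r)\ra+4re^{-r}$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Suppose first that $\dist(x,\Gamma)\ge2r+1$, and let $r\le s<2r$. Lemma \ref{lem:peierls} gives
\[
\la m(r)\ra\le\la m(s)\ra\le8b\la\Area(T_s)\ra+\la\ell(s)\ra\log(2r)+1.
\]
Apply Lemma \ref{lem:fill}(ii) with $L=\lceil\delta r\rceil$, where $\delta\in(0,1)$, and average over $s$. We get
\[
\la m(r)\ra\le\frac{32bdL+\log(2r)}r\la m(2r)\ra+C_\delta r^2.
\]
For a small fixed $\delta$ and large $r$, the first coefficient is at most $4^{-d}$. Enlarging $C$ to cover small $r$, we obtain
\[
\la m(r)\ra\le4^{-d}\la m(2r)\ra+Cr^2.
\]
If $\dist(x,\Gamma)\ge3r^2$, we may iterate this $k$ times, where $r\le2^k<2r$. The trivial bound $m(2^kr)\le C(2^kr)^d$ then gives
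\[
\la m(r)\ra\le Cr^2\sum_{i\ge0}4^{(1-d)i}+C(r/2^k)^d\le Cr^2.
\]

(ii) If $m(r)>0$, then $S$ connects $B_r$ to $\Gamma$. So $\ell(s)\ge1$ for $r\le s<4r$, and $m(2r)\ge r$. By Lemmas \ref{lem:peierls} and \ref{lem:fill}(i), outside an event of probability at most $4re^{-r}$ we then have
\[
m(s)\le\max\{8b\Area(T_s),\ \ell(s)\log(s+1)\}\le C\ell(s)^2+\log^2(4r)
\]
for all $2r\le s<4r$. For large $r$, the last term is at most $r/2\le m(s)/2$. Hence $\ell(s)\ge c\sqrt{m(s)}$, which gives $\sqrt{m(s+1)}\ge\sqrt{m(s)}+c$. Thus $m(4r)\ge cr^2$, and Markov's inequality finishes the proof.
\end{proof}

The upper density bound passes to the influences. In \eqref{eq:I}, the terms with $p\in B_r$ and $\dist(p,S)\le r$ contribute at most $C\E\la m(2r)\ra$ in total. The remaining terms with $p\in B_r$ contribute at most $Cr^de^{-r}$. Therefore
\begin{equation}\label{eq:localI}
\sum_{p\in B_r(x)}I_p\le Cr^2\qquad\text{if }\dist(x,\Gamma)\ge12r^2.
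\end{equation}

\subsection{The cost of a local translation}
\begin{proposition}\label{prop:shift}
Let $r\ge4$ be an integer and suppose that $\dist(x,\Gamma)\ge75r^2$. Let $\pr_1$ be a product law for weights in $[1,b]$ whose marginals outside $B_{2r}(x)$ equal $\nu$. Let $\pr_2$ be its translate by a unit lattice vector $v$. Then $\E_2F\le\E_1F+Cr$.
\end{proposition}
\begin{proof}
Fix an integer $s\in[3r,4r)$. Let $Y=B_{s+4}\setminus B_{s-4}$ and let $\cU$ be its complement. Define $\theta:\cU\to\theta\cU$ as translation by $v$ on $B_{s-4}$ and as the identity outside $B_{s+4}$. This is a bijection, and both it and its inverse preserve adjacency.

Sample $\omega$ from $\pr_1$. Set $\omega'_{\theta p}=\omega_p$ for $p\in\cU$, and sample the other coordinates of $\omega'$ independently from $\nu$. Since $B_{2r}\subset B_{s-4}$, the law of $\omega'$ is $\pr_2$. Put
\[
\lambda_s(S):=\sum_{p\in S}e^{-|\dist(p,x)-s|}.
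\]
We claim that, for a constant $C_1$,
\begin{equation}\label{eq:claim}
F(\omega')\le F(\omega)+C_1\la\lambda_s(S)\ra+1,
\end{equation}
where $\la\cdot\ra$ refers to $\omega$. Proposition \ref{prop:density}(i) holds for every $\omega$, and gives
\[
\frac1r\sum_{3r\le s<4r}\la\lambda_s(S)\ra\le\frac Cr\la m(5r)\ra+C\le Cr.
\]
So the proposition follows from \eqref{eq:claim} by taking expectations and averaging over $s$.

To prove the claim, take $S\in\cS$ and let $y=|S\cap Y|\le e^4\lambda_s(S)$. Let $M$ be the filling of $T_s-\tau_vT_s$ from Lemma \ref{lem:fill}(iii), chosen by a fixed rule. Set
\[
S'=S-S|_{B_s}+\tau_v(S|_{B_s})+M,\qquad S''=(S')^\circ,\qquad k=|S'|-|S''|.
\]
Then $\partial S'=\Gamma$. The chain $M$ has at most $4y$ plaquettes, all in $B_{s+2}\setminus B_{s-1}$. Hence $S'(\theta p)=S(p)$ for all $p\in\cU$, and $|S'\setminus\theta\cU|\le5y$.

We first compare energies. Let $P=S\cap\cU$, so that $\omega'(\theta P)=\omega(P)$. In \eqref{eq:rep}, the terms of $H_\omega(P)$ with $X\subset\cU$ match the terms of $H_{\omega'}(\theta P)$ with $X\subset\theta\cU$. Each remaining term has $X\sim\{p\}$ or $X\sim\{\theta p\}$ for some $p\in P$, with $|X|\ge|\dist(p,x)-s|-6$. By \eqref{eq:KP}, these terms total at most $C\lambda_s(S)$. With \eqref{eq:incr}, we obtain
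\begin{equation}\label{eq:energy}
H_{\omega'}(S'')\le H_{\omega'}(\theta P)+10by-\frac k2\le H_\omega(S)+C\lambda_s(S)-\frac k2.
\end{equation}

Next we count the chains $S$ leading to a given $S''$. The set $P'=\{p\in\cU:\theta p\in S''\}$ is contained in $S$. Both $P'$ and $S|_{P'}$ are determined by $S''$. Let $Z$ be the set of plaquettes of $P'$ adjacent to $Y$. Its size $z$ depends only on $S''$, and $z\le e^5\lambda_s(S)$. The remainder $S^\flat=S-S|_{P'}$ satisfies $|S^\flat|\le y+k$.

We check that each component of $S^\flat$ is adjacent to $Z$. Every plaquette of $S$ that contains an edge of $\Gamma$ belongs to $P'$. Since $S\in\cS$, each component of $S^\flat$ therefore contains a plaquette $p$ adjacent to some $p'\in P'$. If $p\in\cU$, then $\theta p\in S'$ is adjacent to $\theta p'\in S''$. This forces $\theta p\in S''$, contradicting $p\notin P'$. Thus $p\in Y$ and $p'\in Z$.

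By Lemma \ref{lem:count}, at most $\kappa^{j+z}$ chains $S$ with $|S^\flat|=j$ lead to $S''$. If $C_1$ is large, \eqref{eq:energy} gives
\[
H_\omega(S)+C_1\lambda_s(S)\ge H_{\omega'}(S'')+\frac{|S^\flat|}2+z.
\]
Since $\sum_{j\ge0}\kappa^{j+z}e^{-\beta j/2-\beta z}\le2$ for all $z\ge0$, summing over $S$ yields
\[
W(\omega)\,\la e^{-\beta C_1\lambda_s(S)}\ra\le2W(\omega').
\]
Now \eqref{eq:claim} follows from Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inf}}
Let $N$ be large, and set
\[
\eta:=(\log\log N)^{-1/12},\qquad\rho:=N^{1/(2d)},\qquad\cL:=\{p:I_p\ge\eta,\ \dist(p,\Gamma)\ge\rho\}.
\]
The set $\cL$ is deterministic, and it is finite by \eqref{eq:I}. At most $C|\Gamma|\rho^d=CAN^{-1/2}$ plaquettes lie within distance $\rho$ of $\Gamma$. So \eqref{eq:I} gives
\[
\sum_pI_p^2\le C\eta A+C|\cL|+CAN^{-1/2},
\]
and it suffices to prove that $|\cL|\le C\eta A$.

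\medskip
\noindent\emph{Translates of $\cL$ have smaller influence.} Let $w=\lceil C_2/\eta\rceil$ and $V=\{0,\dots,w-1\}^d$. By \eqref{eq:localI} and $d\ge3$, a large enough constant $C_2$ ensures that
\begin{equation}\label{eq:avg}
\frac1{|V|}\sum_{v\in V}I_{p+v}\le Cw^{2-d}\le\frac\eta2\le I_p-\frac\eta2\qquad(p\in\cL).
\end{equation}

\medskip
\noindent\emph{Cubes.} Let $K=\eta^{-5}$, and let $\cR$ be the set of powers of two in $[K,\rho^{1/3}]$. Then $|\cR|\ge c\log N$. For $r\in\cR$, group the plaquettes according to the cube $Q=x+[0,r)^d$, $x\in r\Z^d$, that contains their centre. Write $\cL_Q=\cL\cap Q$, and call $Q$ \emph{active} if $\cL_Q\ne\varnothing$.

For an active cube, $\dist(x,\Gamma)\ge\rho-r\ge75r^2$, and \eqref{eq:localI} gives
\begin{equation}\label{eq:LQ}
|\cL_Q|\le Cr^2/\eta.
\end{equation}
Moreover, for $p\in\cL_Q$, the bound \eqref{eq:I} and Proposition \ref{prop:density}(ii) give
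\[
\eta\le I_p\le C\E\la\I(m(2r)>0)\ra+Ce^{-r}\le Cr^{-2}\E\la m(8r)\ra+Cre^{-r}.
\]
The last term is at most $\eta/2$, because $r\ge\eta^{-5}$. Thus $\E\la m(8r)\ra\ge c\eta r^2$. The boxes $B_{8r}(x)$, $x\in r\Z^d$, have bounded overlap, so \eqref{eq:area} implies
\begin{equation}\label{eq:active}
\#\{\text{active cubes of side }r\}\le\frac{CA}{\eta r^2}.
\end{equation}

\medskip
\noindent\emph{Tilts.} For an active cube $Q$ of side $r$, $v\in V$ and $\alpha\in[0,1]$, let
\[
\mathsf L^{Q,v}_\alpha:=\prod_{p\in\cL_Q+v}\Big(1+\frac{\alpha K}r\chi(U_p)\Big).
\]
This is the density of a product measure. As $w\le r$, it changes only marginals in $B_{2r}(x)$. Any $v\in V$ is joined to $0$ by at most $dw$ unit steps inside $V$. Applying Proposition \ref{prop:shift} to each step, in both directions, gives
\begin{equation}\label{eq:compare}
\big|\E[F\mathsf L_1^{Q,v}]-\E[F\mathsf L_1^{Q,0}]\big|\le Cwr.
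\end{equation}
On the other hand, since $D_p$ does not depend on $U_p$,
\[
\frac d{d\alpha}\E[F\mathsf L_\alpha^{Q,v}]=\frac Kr\sum_{p\in\cL_Q}\E[D_{p+v}\mathsf L_\alpha^{Q,v}].
\]
For $p\in\cL$, let $Q_r(p)$ be its cube of side $r$, and define
\[
\varepsilon_r(p,v):=\int_0^1\big|\E\big[D_{p+v}\big(\mathsf L_\alpha^{Q_r(p),v}-1\big)\big]\big|\,d\alpha.
\]
Integrating over $\alpha$ and using \eqref{eq:compare}, we find
\[
\sum_{p\in\cL_Q}(I_p-I_{p+v})\le\frac{Cwr^2}K+\sum_{p\in\cL_Q}\big(\varepsilon_r(p,0)+\varepsilon_r(p,v)\big).
\]
Average over $v$ and sum over the active cubes. By \eqref{eq:avg}, \eqref{eq:active} and $w/(K\eta)\le C\eta^3$, for every $r\in\cR$,
\begin{equation}\label{eq:main}
\frac\eta2|\cL|\le C\eta^3A+\sum_{p\in\cL}\frac1{|V|}\sum_{v\in V}\big(\varepsilon_r(p,0)+\varepsilon_r(p,v)\big).
\end{equation}

\medskip
\noindent\emph{Orthogonality over scales.} Fix $p\in\cL$, $v$ and $\alpha$, and write $\mathsf L_r=\mathsf L_\alpha^{Q_r(p),v}$. For $r\le r'$ in $\cR$, the cubes $Q_r(p)\subset Q_{r'}(p)$ are nested. By \eqref{eq:LQ},
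\[
1\le\E[\mathsf L_r\mathsf L_{r'}]=\Big(1+\frac{\alpha^2K^2}{rr'}\Big)^{|\cL_{Q_r(p)}|}\le e^{\mu r/r'},\qquad\text{where }\mu:=C\eta^{-11}.
\]
By convexity of the exponential, $0\le\Cov(\mathsf L_r,\mathsf L_{r'})\le e^\mu r/r'$. The scales are powers of two, so the Gram matrix of $(\mathsf L_r-1)_{r\in\cR}$ has row sums, and hence operator norm, at most $3e^\mu$. It follows that
\[
\sum_{r\in\cR}\big(\E[D_{p+v}(\mathsf L_r-1)]\big)^2\le3e^\mu\,\E[D_{p+v}^2]\le Ce^\mu.
\]
For large $N$, we have $\mu=C(\log\log N)^{11/12}\le\frac12\log\log N$. By the Cauchy--Schwarz inequality,
\[
\frac1{|\cR|}\sum_{r\in\cR}\varepsilon_r(p,v)\le C\Big(\frac{e^\mu}{\log N}\Big)^{1/2}\le C(\log N)^{-1/4}\le\frac\eta8.
\]
Averaging \eqref{eq:main} over $r\in\cR$ now gives $\frac\eta2|\cL|\le C\eta^3A+\frac\eta4|\cL|$. Hence $|\cL|\le C\eta^2A$, which completes the proof.\qed

\section{Variance inequalities}\label{sec:var}
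\subsection{Proof of Proposition \ref{prop:var}(i)}
Let $h$ be a function of finitely many independent fair bits, and let $\Delta_ih$ be the difference between its values with bit $i$ set to $1$ and to $0$. Talagrand's inequality \cite[Theorem 1.5]{Tal} states that
\[
\Var h\le C\sum_i\frac{\|\Delta_ih\|_2^2}{1+\log(\|\Delta_ih\|_2/\|\Delta_ih\|_1)}.
\]
Splitting the sum according to whether the ratio of the norms exceeds $\Lambda$, we get
\begin{equation}\label{eq:tal}
\Var h\le\frac C{\log\Lambda}\sum_i\|\Delta_ih\|_2^2+C\Lambda^2\sum_i\|\Delta_ih\|_1^2.
\end{equation}
Conditional expectations contract both norms, so \eqref{eq:tal} extends to countably many bits by martingale convergence.

We apply it to $F$ as a function of the binary digits of the $U_p$. Let $\Delta_{p,j}$ correspond to digit $j$ of $U_p$. Let $\chi_j(u)$ be $1$ or $-1$ according as digit $j$ of $u$ is $1$ or $0$. By monotonicity and \eqref{eq:R}, $0\le\Delta_{p,j}F\le2b$, and
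\[
\|\Delta_{p,j}F\|_1=2\E\int_0^1g_p\chi_j\,du=-2\E\int_0^1R_p\chi_j\,du.
\]
The first expression and \eqref{eq:D} give $\|\Delta_{p,j}F\|_1\le2I_p$. For the second, note that $R_p$ is nonincreasing, so each set $\{R_p>y\}$ is an interval with endpoints $0$ and some $a\le1$. We have
\[
\Big|\int_0^a\chi_j\,du\Big|\le\min(a,2^{-j}),\qquad\sum_{j\ge1}\min(a,2^{-j})\le C\int_0^a\log(1/u)\,du.
\]
Integrating over $y\in[0,2b]$ yields
\[
\|\Delta_{p,j}F\|_1\le C2^{-j},\qquad\sum_j\|\Delta_{p,j}F\|_1\le C\E[R_p(U_p)\log(1/U_p)].
\]
By \eqref{eq:R}, Lemma \ref{lem:greedy} and \eqref{eq:area},
\[
\sum_{p,j}\|\Delta_{p,j}F\|_2^2\le2b\sum_{p,j}\|\Delta_{p,j}F\|_1\le C\E\la\Psi(S)\ra\le CA.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:I},
\[
\sum_{p,j}\|\Delta_{p,j}F\|_1^2\le C\sum_{p,j}I_p^{3/2}2^{-j/2}\le C\Big(A\sum_pI_p^2\Big)^{1/2}.
\]
Inserting these two bounds in \eqref{eq:tal} proves the upper bound.

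For the lower bound, choose $y_1<y_2$ such that $\nu([1,y_1])>0$ and $\nu([y_2,b])>0$. Fix $f\in\Gamma$, and let $F'$ be the value of $F$ after resampling the weights in $\mathcal P_f$. With probability at least $c$, all the old weights in $\mathcal P_f$ are at most $y_1$ and all the new ones are at least $y_2$. In that case $F'-F\ge(y_2-y_1)/2$, by monotonicity and \eqref{eq:edge}. Resampling one plaquette at a time and using \eqref{eq:D}, we obtain
\[
c\le\E|F-F'|\le2\sum_{p\in\mathcal P_f}I_p.
\]
Each plaquette has four edges, and the variables $\chi(U_p)$ are centred and orthonormal. Bessel's inequality therefore gives $\Var F\ge\sum_pI_p^2\ge c|\Gamma|$.\qed

\subsection{Proof of Proposition \ref{prop:var}(ii)}
In this subsection, $\beta=\infty$ is allowed. Every square integrable function $h$ of the weights has a Hoeffding decomposition $h=\sum_Ph_P$, indexed by the finite sets of plaquettes, and
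\[
\E[h(\omega)h(\omega^t)]=\sum_P(1-t)^{|P|}\|h_P\|_2^2\ge(\E h)^2.
\]
Taking $h=\varphi_p$ and using \eqref{eq:edge}, we get $\cO(t)\ge\sum_p(\E\varphi_p)^2\ge c|\Gamma|$.

For the upper bound, consider the co-influence
\[
\mathsf C_p(t):=\E\Cov_{y\sim\nu}\big(F(\omega^{p\leftarrow y}),F((\omega^t)^{p\leftarrow y})\big)=\sum_{P\ni p}(1-t)^{|P|-1}\|F_P\|_2^2.
\]
Since $k(1-t)^{k-1}\le1/t$ for all $k\ge1$,
\begin{equation}\label{eq:dyn}
\sum_p\mathsf C_p(t)\le\frac{\Var F}t.
\end{equation}
We use the identity $\Cov(h_1(y),h_2(y))=\frac12\E[(h_1(y)-h_1(y'))(h_2(y)-h_2(y'))]$, where $y'$ is an independent copy of $y$. If $\beta<\infty$, it shows with \eqref{eq:harnack} that
\[
\mathsf C_p(t)\ge e^{-2\beta b}\Var(\omega_p)\,\E[\varphi_p(\omega)\varphi_p(\omega^t)],
\]
and the claim follows from \eqref{eq:dyn}.

Now let $\beta=\infty$ and let $\nu$ be atomless. Separating the fillings that contain $p$ from those that do not, we see that
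\[
F(\omega^{p\leftarrow y})=a_p(\omega)+\min(y,y_p(\omega)),
\]
where $a_p$ and $y_p$ do not depend on $\omega_p$. Moreover, $p\in S_*$ implies $\omega_p\le y_p$. Put $v_\delta:=\Var(\min(\omega_p,G(\delta)))>0$. The same identity gives
\[
\mathsf C_p(t)\ge v_\delta\,\pr\big(y_p(\omega)\ge G(\delta),\ y_p(\omega^t)\ge G(\delta)\big).
\]
If $p$ belongs to both minimal surfaces, then either this last event occurs, or one of $\omega_p,\omega^t_p$ is smaller than $G(\delta)$. Hence
\[
\cO(t)\le\frac1{v_\delta}\sum_p\mathsf C_p(t)+2\E\,\#\{p\in S_*:U_p<\delta\}\le\frac{\Var F}{v_\delta t}+\frac{2\E\Psi(S_*)}{\log(1/\delta)}.
\]
Finally, $\E\Psi(S_*)\le CA$ by Lemma \ref{lem:greedy} and $|S_*|\le bA$.\qed

\appendix
\section{Fillings of cycles: Proof of Lemma \ref{lem:fill}}
Fix a coordinate $i$ and a nondecreasing map $\varrho:\Z\to\Z$. Let $\pi$ act on vertices by applying $\varrho$ to coordinate $i$. It sends an edge to the straight segment between the images of its endpoints. Thus an edge orthogonal to direction $i$ is translated, while an edge parallel to it goes to a segment, possibly empty.

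For a vertex $x$, let $hx$ be the segment from $\pi x$ to $x$. For an edge $f$ orthogonal to direction $i$, let $hf$ be the strip of plaquettes between $\pi f$ and $f$, suitably oriented. For an edge parallel to direction $i$, let $hf=0$. In both cases $f-\pi f=\partial hf+h\partial f$. For a cycle $T$, this gives
\begin{equation}\label{eq:homotopy}
T-\pi T=\partial hT.
\end{equation}
Taking $\varrho(y)=y\pm1$ proves (iii).

For (i), we may assume that the support of $T$ is connected as a graph, so that $T$ lies in a box of side $|T|$. Take $\varrho$ constant, with a value in the range of that box. Then $|\pi T|\le|T|$ and $|hT|\le|T|^2$. Doing this for $i=1,\dots,d$ in turn sends $T$ to $0$, and (i) follows from \eqref{eq:homotopy}.

For (ii), let $\varrho(y)$ be the largest element of $u_i+L\Z$ that does not exceed $y$. Then $|hT|\le L|T|$. An edge parallel to direction $i$ goes to a segment of length $L$ for exactly one residue $u_i$ modulo $L$, and to $0$ for the others. By averaging, we can choose $u_i$ such that $|\pi T|\le|T|$.

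Doing this for $i=1,\dots,d$ produces a cycle $T'$ in $x+[-2s,s]^d$ with $\Area(T-T')\le dL|T|$. For every $i$, each edge of $T'$ that is not parallel to direction $i$ has its $i$th coordinate in $u_i+L\Z$. Now contract $T'$ as in (i), using constant values in $u_i+L\Z$. This preserves the property just stated. So every strip lies in a two-dimensional coordinate plane whose $d-2$ fixed coordinates belong to the corresponding sets $u_i+L\Z$. These planes contain at most $C(s/L)^{d-2}s^2$ plaquettes of the box, and this number bounds $\Area(T')$.\qed

\end{document}
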